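\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of Scarparo's theorem]{A short proof of Scarparo's theorem on the Koopman representation of a topological full group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a minimal homeomorphism of the Cantor set $X$, and let $\pi$ be the Koopman representation of $[[T]]$ given by an invariant probability measure. Scarparo proved that $C^*_\pi([[T]])=C^*_\pi([[T]]')$, and that the kernel of the trivial character of this algebra is hereditary in $C(X)\rtimes\mathbb{Z}$.

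We obtain both statements from one short computation, which shows that the kernel is the hereditary $C^*$-subalgebra generated by $1-\pi(T)$. No structure theory of $[[T]]$ is used.
\end{abstract}
\maketitle

\section{Introduction}

In this note, we give a direct proof of Scarparo's description of the $C^*$-algebra generated by the Koopman representation of a topological full group. Behind that result lies the question of whether a countable group with an AF $C^*$-algebra has to be locally finite. For nilpotent groups, a theorem of Kaniuth (\cite{Kan}) gives a positive answer.

If $(X,T,\mu)$ is a Cantor minimal system, the commutator subgroup $[[T]]'$ of its topological full group is a natural test case. It is simple and not locally finite by work of Matui (\cite{Mat1}, \cite{Mat2}), and amenable by work of Juschenko and Monod (\cite{JM}).

Write $\pi$ for the Koopman representation of $[[T]]$ and $\tau$ for the trivial character of $C^*_\pi([[T]])$. In \cite[Theorems 3.5 and 3.7]{Sca}, Scarparo showed that $C^*_\pi([[T]])=C^*_\pi([[T]]')$ and that $\ker\tau$ is hereditary in $C(X)\rtimes\mathbb{Z}$. He concluded that $C^*([[T]]')$ cannot be AF.

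The two statements have separate proofs in \cite{Sca}. The first rests on a theorem of Grigorchuk and Medynets (\cite[Theorem 4.7]{GM}), by which $[[T]]$ is generated by permutations of towers and first return maps. The permutations are handled with the representation theory of finite alternating groups, and the first return maps with a presentation of the $C^*$-algebra of a wedge of circles. The second statement was extended to ample groupoids by Brix and Scarparo (\cite[Theorem 4.3]{BS}); their theorem concerns the whole topological full group, and not its commutator subgroup.

In Section \ref{main}, we prove the two statements together (Theorem \ref{thm}). With $d:=1-\pi(T)$, we show that
\[
\ker\tau=\overline{d\,(C(X)\rtimes\mathbb{Z})\,d^*}\subset C^*_\pi([[T]]').
\]
The algebra in the middle is visibly hereditary, and the inclusion can be checked on monomials of the crossed product. Thus we need no generators for $[[T]]$, and first return maps, representations of finite groups and the wedge of circles all drop out.

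Two ingredients come from \cite{Sca}. Identity \eqref{swap} is taken from the proof of Theorem 3.7 there. The idea of using three conjugate elements with disjoint supports appears, for first return maps, in Lemma 3.4 there. What we add is the product formula \eqref{product}, and the observation that the explicit form of $\ker\tau$ then gives the equality of the two algebras at no cost.

Section \ref{ue} illustrates the formula for $\ker\tau$ with uniquely ergodic systems. It plays no part in the proof.

\section{The kernel of the trivial character}\label{main}

Throughout, $T$ is a minimal homeomorphism of the Cantor set $X$, and $\mu$ is a $T$-invariant probability measure. A homeomorphism $g$ of $X$ belongs to the topological full group $[[T]]$ if there are a finite clopen partition $\{V_i\}$ of $X$ and integers $n_i$ with $g=T^{n_i}$ on $V_i$. Such a $g$ preserves $\mu$, and the Koopman representation on $L^2(X,\mu)$ is defined by $\pi(g)\xi:=\xi\circ g^{-1}$. For a subgroup $G\leq[[T]]$, the closed linear span of $\pi(G)$ is written $C^*_\pi(G)$.

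The constant function $1_X\in L^2(X,\mu)$ is fixed by every $\pi(g)$. The formula $b1_X=\tau(b)1_X$ therefore defines a character $\tau$ on $C^*_\pi([[T]])$, which we call the trivial character.

Set
\[
A:=C(X)\rtimes\mathbb{Z},\qquad u:=\pi(T),\qquad d:=1-u.
\]
Since $A$ is simple, we may identify it with the $C^*$-algebra generated by $u$ and the multiplication operators $f\in C(X)$. Then $ufu^*=f\circ T^{-1}$ and, for $g$ as above,
\begin{equation}\label{koop}
\pi(g)=\sum_i 1_{g(V_i)}u^{n_i}\in A.
\end{equation}

\begin{definition}
As in \cite{Sca}, we call $U\subset X$ \emph{$n$-disjoint} when $U\cap T^k(U)=\emptyset$ for $0<k<n$.
\end{definition}

Subsets and translates of $n$-disjoint sets are $n$-disjoint. As $T$ has no periodic points, each point has an $n$-disjoint clopen neighborhood. By compactness, each clopen set is a finite disjoint union of $n$-disjoint clopen sets. So, for any fixed $n$, the characteristic functions of the latter span a dense subspace of $C(X)$.

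\begin{lemma}\label{one}
If $U\subset X$ is clopen and $6$-disjoint, then $d1_Ud^*\in C^*_\pi([[T]]')$.
\end{lemma}
\begin{proof}
For $k\in\mathbb{Z}$, put $p_k:=1_{T^k(U)}$, so that $up_k=p_{k+1}u$. Let $s_k\in[[T]]$ be the involution which is $T$ on $T^k(U)$, is $T^{-1}$ on $T^{k+1}(U)$, and fixes all other points. By \eqref{koop},
\begin{equation}\label{swap}
e_k:=dp_kd^*=p_k+p_{k+1}-p_{k+1}u-p_ku^*=1-\pi(s_k).
\end{equation}

Take distinct $i,j\in\{0,2,4\}$. Since $s_i$ and $s_j$ have disjoint supports, $e_i+e_j=1-\pi(s_is_j)$. Moreover, $s_is_j=s_iT^{j-i}s_i^{-1}T^{i-j}$ is a commutator. Hence
\[
2e_0=(e_0+e_2)+(e_0+e_4)-(e_2+e_4)\in C^*_\pi([[T]]').\qedhere
\]
\end{proof}

Multiplying these elements along an orbit produces the powers of $u$.

\begin{lemma}\label{two}
We have $dAd^*\subset C^*_\pi([[T]]')$.
\end{lemma}
\begin{proof}
Let $U$, $p_k$ and $e_k$ be as above. Lemma \ref{one}, applied to $T^k(U)$, gives $e_k\in C^*_\pi([[T]]')$ for all $k$. As $p_{k+1}$ is orthogonal to $p_k$ and to $p_{k-1}$,
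\[
p_{k+1}\,d^*d\,p_k=p_{k+1}(2-u-u^*)p_k=-up_k.
\]
Consequently, for $n\geq0$,
\begin{equation}\label{product}
e_n\cdots e_1e_0=d\,(p_n\,d^*d\,p_{n-1}\cdots p_1\,d^*d\,p_0)\,d^*=(-1)^n\,d\,u^n1_U\,d^*.
\end{equation}

Thus the closed self-adjoint subspace $\{a\in A:dad^*\in C^*_\pi([[T]]')\}$ contains $u^n1_U$ for all $n\geq 0$ and all $6$-disjoint clopen $U$. These elements and their adjoints span a dense subspace of $A$.
\end{proof}

Recall that a $C^*$-subalgebra $H\subset A$ is hereditary if and only if $HAH\subset H$ (\cite[Theorem 3.2.2]{Mur}).

\begin{theorem}\label{thm}
We have $\ker\tau=\overline{dAd^*}$ and $C^*_\pi([[T]])=C^*_\pi([[T]]')$. In particular, $\ker\tau$ is a hereditary $C^*$-subalgebra of $C(X)\rtimes\mathbb{Z}$.
\end{theorem}
\begin{proof}
Let $H:=\overline{dAd^*}$, and note that $HAH\subset H$. By Lemma \ref{two}, $H\subset C^*_\pi([[T]]')$. Since $d^*$ annihilates the vector $1_X$, it follows that $H\subset\ker\tau$.

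For the converse, observe that $1-u^n$ is divisible by $d^*=1-u^{-1}$ in $\mathbb{C}[u,u^{-1}]$, for every $n\in\mathbb{Z}$. So \eqref{koop} gives
\[
1-\pi(g)=\sum_i1_{g(V_i)}(1-u^{n_i})\in Ad^*\qquad(g\in[[T]]).
\]
By linearity and continuity, $\tau(b)1-b\in\overline{Ad^*}$ for all $b\in C^*_\pi([[T]])$. If $b\in\ker\tau$, we get $b\in\overline{Ad^*}$, and hence $b^*b\in H$. The $C^*$-algebra $\ker\tau$ is spanned by such elements $b^*b$, so $\ker\tau=H$.

Finally, $C^*_\pi([[T]])=\mathbb{C}1+\ker\tau=\mathbb{C}1+H\subset C^*_\pi([[T]]')$.
\end{proof}

The remaining conclusions of \cite[Section 3]{Sca} follow just as they do there. We include the deduction, which uses three published results.
\begin{enumerate}
\item[(a)] A full hereditary $C^*$-subalgebra of a separable $C^*$-algebra is stably isomorphic to it (\cite[Theorem 2.8]{Bro}).
\item[(b)] Real rank zero passes to hereditary $C^*$-subalgebras and to unitizations (\cite{BP}).
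\item[(c)] The crossed product $A$ of a Cantor minimal system has real rank zero (see \cite{Phi}), and $K_1(A)\simeq\mathbb{Z}$ (\cite[Theorem 1.1]{Put}).
\end{enumerate}

\begin{corollary}[{\cite[Corollary 3.8]{Sca}}]
The algebras $\ker\tau$ and $C(X)\rtimes\mathbb{Z}$ are stably isomorphic. The real rank of $C^*_\pi([[T]]')$ is zero, and neither $C^*_\pi([[T]]')$ nor $C^*([[T]]')$ is AF.
\end{corollary}
\begin{proof}
The hereditary subalgebra $\ker\tau$ contains $d\neq0$, so it is full in the simple algebra $A$, and (a) applies. By Theorem \ref{thm}, $C^*_\pi([[T]]')$ is the unitization of $\ker\tau$, which has real rank zero by (b) and (c).

By stable isomorphism, $K_1(\ker\tau)\simeq\mathbb{Z}$, so $\ker\tau$ is not AF. It is an ideal of $C^*_\pi([[T]]')$, which is a quotient of $C^*([[T]]')$. As ideals and quotients of AF algebras are AF, neither of these two algebras is AF.
\end{proof}

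\begin{remark}
Although the computations above are algebraic, taking closures is essential: $u$ is not a linear combination of elements of $\pi([[T]]')$. Indeed, define a linear functional on finite sums by $I(\sum f_nu^n):=\sum n\int f_n\,\mathrm{d}\mu$. Then $I\circ\pi$ is the index map of Giordano, Putnam and Skau (\cite[Section 5]{GPS}), a homomorphism $[[T]]\to\mathbb{Z}$. So $I$ vanishes on $\pi([[T]]')$, whereas $I(u)=1$.
\end{remark}

\section{Uniquely ergodic systems}\label{ue}

For odometers, \cite[Example 4.1]{Sca} describes $C^*_\pi([[T]])$ in terms of matrices whose row and column sums all agree. For ample groupoids, Armstrong, Clark, Ghandehari, Kang and Yang noted that the linear span of the topological full group satisfies the analogous condition (\cite[Proposition 4.1]{ACGKY}). Theorem \ref{thm} shows that a condition of this kind characterizes $C^*_\pi([[T]])$ for every uniquely ergodic system.

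\begin{example}
Assume that $\mu$ is the only $T$-invariant probability measure. We claim that
\[
C^*_\pi([[T]]')=\{a\in A:\text{ the functions $a1_X$ and $a^*1_X$ are constant}\}.
\]

A proper closed left ideal of a $C^*$-algebra is the intersection of the left kernels $\{a:\varphi(a^*a)=0\}$ which contain it, where $\varphi$ runs over states (\cite[Theorem 5.3.3]{Mur}). We apply this to $L:=\overline{Ad^*}$, which is proper because it annihilates $1_X$. If the left kernel of $\varphi$ contains $d^*$, then $u$ fixes the GNS vector of $\varphi$. Hence $\varphi|_{C(X)}$ is $T$-invariant, and
\[
\varphi(fu^n)=\varphi(f)=\int f\,\mathrm{d}\mu=\langle fu^n1_X,1_X\rangle\qquad(f\in C(X),\ n\in\mathbb{Z}).
\]
Therefore $L=\{a\in A:a1_X=0\}$.

The $C^*$-algebra $L\cap L^*$ is spanned by elements $b^*b$ with $b\in L$, so it lies in $\overline{dAd^*}\subset C^*_\pi([[T]]')$. If $a1_X$ and $a^*1_X$ are constant, then $a-\langle a1_X,1_X\rangle1\in L\cap L^*$, and so $a\in C^*_\pi([[T]]')$. The other inclusion holds because $1_X$ is an invariant vector.
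\end{example}

\end{document}
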